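\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Commutator estimates without self-adjointness]{Commutator estimates in $W^*$-algebras without self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $a$ be an arbitrary locally measurable operator affiliated with a $W^*$-algebra $\M$. We show that $|[a,u]|\geq\frac23|a-c|$ for some central element $c$ and some unitary $u\in\M$. If $\M$ is properly infinite, then $\frac23$ can be replaced by $1-\varepsilon$, which is best possible. If $\M$ is finite, we obtain $|[a,u]|^2\geq(\frac12-\varepsilon)|a-c|^2$, and we show that the constant here cannot be raised to $1$, even for matrices. Estimates of this kind were known for self-adjoint operators, and for normal operators affiliated with factors. Our result answers a question of Ber, Borst and Sukochev.
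\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a $W^*$-algebra, let $U(\M)$ be its unitary group, and let $LS(\M)$ be the algebra of locally measurable operators affiliated with $\M$. For $a\in\M$, the norm of the derivation $\delta_a=[a,\cdot]$ is twice the distance from $a$ to the center $Z(\M)$ \cite{St,Zs}. Ber and Sukochev \cite{BS2} asked whether the lower bound in this formula has an operator version, in which a single commutator dominates $|a-c|$ for some central $c$. They proved that for every \emph{self-adjoint} $a\in LS(\M)$ there are a central element $c_0$ and self-adjoint unitaries $u_\varepsilon$ with
\begin{equation}\label{old}
|[a,u_\varepsilon]|\geq(1-\varepsilon)|a-c_0|,\qquad\varepsilon>0.
\end{equation}
The case of factors had been treated in \cite{BS1}.

A two-term form of \eqref{old}, again for self-adjoint $a$, was found in \cite{BHS}. Related estimates for pairs of self-adjoint operators appear in \cite{HPSX}. The closest work to ours is that of Ber, Borst and Sukochev \cite{BBS}. They asked whether, for an \emph{arbitrary} measurable operator $a$ affiliated with a factor, there are $\lambda\in\mathbb C$, unitaries $u,v,w$ and a constant $C>0$ such that
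\begin{equation}\label{question}
|[a,u]|\geq C\big(v|a-\lambda\one|v^*+w|a-\lambda\one|w^*\big).
\end{equation}
They answered this for normal $a$, with optimal constants in infinite factors and in $II_1$ factors.

These arguments match spectral projections of $a$ with one another, so they do not apply to non-normal operators. Nor does it suffice to apply \eqref{old} to the real and imaginary parts of $a$: this produces two unrelated unitaries, and the modulus does not satisfy the triangle inequality. The following theorem places no restriction on $a$.

\begin{theorem}\label{main}
Let $\M$ be a $W^*$-algebra and let $a\in LS(\M)$.
\begin{enumerate}[(i)]
\item If $\M$ is properly infinite, then there exists $c_0\in Z(LS(\M))$ such that for all $\varepsilon>0$ and $0<\alpha<2$ there is $u=u^*\in U(\M)$ with
$$|[a,u]|^\alpha\geq(1-\varepsilon)|a-c_0|^\alpha.$$
\item If $\M$ is finite, then for every $\varepsilon>0$ there exist $c\in Z(LS(\M))$ and $u\in U(\M)$ with
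$$|[a,u]|^2\geq\big(\tfrac12-\varepsilon\big)|a-c|^2.$$
\item For every $\M$ there exist $c\in Z(LS(\M))$ and $u\in U(\M)$ with
$$|[a,u]|\geq\tfrac23|a-c|\qquad\text{and}\qquad|[a,u]|\geq\tfrac14\big(|a-c|+u^*|a-c|u\big).$$
\end{enumerate}
\end{theorem}

Part (i) with $\alpha=1$ is exactly \eqref{old}, now for all $a$. Part (iii) gives \eqref{question} in every $W^*$-algebra, with an absolute constant and with $v=\one$, $w=u^*$.

\begin{remark}
For $\alpha=1$, the factor $1-\varepsilon$ in (i) cannot be replaced by $1$, even for self-adjoint $a$ \cite{BS1}. Example \ref{ex} below shows that (i) is false for finite algebras, and that the best constant in (ii) lies in $[\frac12,1)$. We have not determined that constant. We also do not know whether \eqref{old} itself holds for all $a$ in finite algebras, where (ii) gives it with $2^{-1/2}$ in place of $1$, or whether $\alpha=2$ is allowed in (i).
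\end{remark}

Section \ref{prelim} collects the tools, and Section \ref{appl} gives an application to derivations. The ideas of the proof are described in Section \ref{outline} and carried out in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

We refer to \cite{KR,DPS,BS2} for von Neumann algebras and for the algebras $S(\M)$ and $LS(\M)$ of measurable and locally measurable operators. The left and right supports of $x$ are denoted by $\mathbf l(x)$ and $\mathbf r(x)$, and the spectral measure of $h=h^*$ by $e^h$. Scalars are identified with multiples of $\one$. Note that $|[a,u]|=|a-u^*au|$ for $u\in U(\M)$.

The following standard facts hold in $LS(\M)$ and for matrices over it.
\begin{itemize}
\item Douglas' lemma: $x^*x\leq y^*y$ if and only if $x=ky$ for a contraction $k$ over $\M$.
\item The L\"owner--Heinz inequality: $0\leq x\leq y$ implies $x^t\leq y^t$ for $0<t\leq1$.
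\item Elements given on the pieces of a central partition of $\one$ can be glued to an element of $LS(\M)$. Hence Theorem \ref{main} may be proved on each piece separately.
\end{itemize}

We write $Z(\M)=C(\Omega)$ and identify central projections with clopen subsets of the Stonean space $\Omega$. We shall use six published results.

\begin{enumerate}[(A)]
\item \cite{Gle} A continuous surjection of a compact Hausdorff space onto $\Omega$ has a continuous section.
\item \cite{Gli,Hal} For each $\omega\in\Omega$ there is an irreducible representation $\pi_\omega$ of $\M$ whose kernel is the closed ideal generated by $\{c\in Z(\M):c(\omega)=0\}$. For $x\in\M$, the function $\omega\mapsto\|\pi_\omega(x)\|$ is continuous and has maximum $\|x\|$.
\item \cite{AAP} If $\varphi$ is a pure state of a $C^*$-algebra, $x_1,\dots,x_n$ are elements of it and $\delta>0$, then $\|gx_ig-\varphi(x_i)g^2\|<\delta$ for all $i$ and some $g\geq0$ of norm one. In a $W^*$-algebra, $g$ may be taken to be a projection: replace it by $e^g[\frac12,1]$, at the cost of a factor $4$.
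\item \cite{Mag,BhS} If $A,B$ are Hilbert space operators and $\|A\|\leq\|A-\lambda B\|$ for all $\lambda\in\mathbb C$, then there are unit vectors $\xi_n$ with $\|A\xi_n\|\to\|A\|$ and $\langle A\xi_n,B\xi_n\rangle\to0$.
\item \cite{FK} Let $\tau$ be a faithful normal tracial state on $\M$. For $x\in M_n(\M)$ put $\ell(x)=(\tr\otimes\tau)(\log|x|)\in[-\infty,\infty)$. Then $\ell(xy)=\ell(x)+\ell(y)$. By block elimination, $\ell(\one+xy)=\ell(\one+yx)$ for rectangular $x,y$ such that $\one+xy$ is invertible.
\item \cite{Ek} Let $\Psi\not\equiv-\infty$ be upper semicontinuous and bounded above on a complete metric space $(X,\rho)$, and let $\eta>0$. Then there is $u\in X$ with $\Psi(u)>-\infty$ and $\Psi(v)\leq\Psi(u)+\eta\rho(u,v)$ for all $v\in X$.
\end{enumerate}

\section{Applications to derivations}\label{appl}

Let $E\subseteq LS(\M)$ be an $\M$-bimodule. It is called \emph{normed} if it carries a norm with $\|xyz\|_E\leq\|x\|\|y\|_E\|z\|$ for $x,z\in\M$ and $y\in E$. By \cite{BS2}, an inner derivation mapping $\M$ into $E$ is implemented by an element of $E$. Theorem \ref{main} shows that one unitary tests this condition for all $E$ at once.

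\begin{corollary}
Let $a\in LS(\M)$, and let $c,u$ be as in Theorem \ref{main}(iii). For every $\M$-bimodule $E\subseteq LS(\M)$,
$$[a,u]\in E\iff a-c\in E\iff\delta_a(\M)\subseteq E.$$
If these conditions hold and $E$ is normed, then
$$\tfrac23\|a-c\|_E\leq\|[a,u]\|_E\leq\|\delta_a\|_{\M\to E}\leq2\|a-c\|_E.$$
If moreover $\M$ is properly infinite, then $\|a-c_0\|_E\leq\|\delta_a\|_{\M\to E}$, with $c_0$ as in Theorem \ref{main}(i).
\end{corollary}

\begin{proof}
If $|x|\leq C|y|$, Douglas' lemma gives $|x|=k|y|k^*$ with $\|k\|^2\leq C$. By polar decomposition, $y\in E$ then implies $x\in E$, and $\|x\|_E\leq C\|y\|_E$ in the normed case. Apply this to the inequalities of Theorem \ref{main}. The remaining claims follow from $\delta_a=\delta_{a-c}$.
\end{proof}

\section{The outline of the proof of Theorem \ref{main}}\label{outline}

If the range of $b=a-c$ can be moved to an orthogonal position, the theorem is immediate (Lemma \ref{swap}). The two cases of the theorem need different substitutes for this.

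For properly infinite $\M$, we choose $c$ so that $|b^*|$ is small on large subspaces. We then construct a unitary $V\colon H\to H\oplus H$ which is close to the inclusion $\xi\mapsto(\xi,0)$ in norms weighted by negative powers of $|b^*|$. The flip of $H\oplus H$, transported by $V$, is the required $u$. The weights are removed by the L\"owner--Heinz inequality, and this is the source of the restriction $\alpha<2$. The construction may be viewed as a quantitative relative of von Neumann's theorem on disjoint operator ranges (see \cite{FW}).

For finite $\M$, we use the classical device of maximizing a volume. Suppose that $a$ is a matrix, that $u$ maximizes $|\det[a,u]|$, and that the maximum is nonzero. Put $S=(a-u^*au)^{-1}$. Multiplying $u$ by a complex reflection changes the determinant by a $2\times2$ determinant, whose modulus must be at most $1$. Polarizing this condition gives $\|(a-\lambda)S\|\leq\sqrt2$ for some $\lambda$. In general we use the Fuglede--Kadison determinant, Ekeland's principle, and pure states in place of vectors.

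The next example shows that the two cases really differ.

\begin{example}\label{ex}
There are a complex matrix $a$ and a constant $C<1$ such that, for all $\alpha\leq2$ sufficiently close to $2$, the inequality $|[a,u]|^\alpha\geq C|a-\lambda|^\alpha$ fails for every unitary $u$ and every $\lambda\in\mathbb C$.
\end{example}

\begin{proof}
By compactness it suffices to find $a$ for which the inequality fails with $C=1$ and $\alpha=2$. For a matrix $B$ put
$$\Delta(B)=\inf\big\{\|(B-\nu)\xi\|^2-|\langle B\xi,\xi\rangle|^2:\ \|\xi\|=1,\ \re\nu\geq\tfrac15\big\}.$$
On norm-bounded sets, $\Delta$ is uniformly continuous, independently of the dimension. By convexity, $\Delta(B_1\oplus B_2)\geq\min_i\Delta(B_i)$. We first construct a nilpotent $B$ such that $\Delta(B)>0$ and the second largest eigenvalue of $\re B$ exceeds $\frac15$.

Let $B_0=\left(\begin{smallmatrix}0&1\\0&-1\end{smallmatrix}\right)$. The largest eigenvalue of $\re B_0$ is $(\sqrt2-1)/2>\frac15$. For $\xi=(\cos\phi,e^{i\psi}\sin\phi)$, $s=\sin\phi$ and $\sigma=\re\nu$, the expression defining $\Delta(B_0)$ is at least
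$$(s^2+s\cos\phi\cos\psi-\sigma)^2+4\sigma s^2>0.$$
Hence $\Delta(B_0)>0$.

The convex domain $\mathcal D=\{z:|z|+\re z<\frac15\}$ contains $0$ and $-1$. By the Riemann mapping theorem there is a function $f$ with values in $\mathcal D$, analytic near the closed unit disc, with $f(0)=0$ and $f(1)=-1$. Let $N=f(J_m)$, where $J_m$ is the nilpotent Jordan block of size $m$. This is a nilpotent Toeplitz matrix with symbol $f$, so its numerical range lies in a compact subset of $\mathcal D$ independent of $m$. Therefore $\Delta(N')$ is bounded away from zero, uniformly over $m$ and over all compressions $N'$ of $N$.

For $x=m^{-1/2}(1,\dots,1)^t$, both $(N+1)x$ and $(N^*+1)x$ tend to $0$ as $m\to\infty$. Thus the nilpotent matrix $B_1=\left(\begin{smallmatrix}0&x^*\\0&N\end{smallmatrix}\right)$ differs by $o(1)$ in norm from $B_0\oplus N'$, where $N'$ is the compression of $N$ to $x^\perp$. For large $m$, the matrix $B=B_1\oplus B_1$ has the required properties.

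Let $B$ have size $r+1$. On $\mathbb C^r\oplus\mathbb C^{r+1}$ let $a=p+tB$, where $p$ is the projection onto $\mathbb C^r$ and $B$ acts on $\mathbb C^{r+1}$. Put $q=1-p$. Suppose that for a sequence $t\downarrow0$ there are $u$ and $\lambda$ with
\begin{equation}\label{contra}
\|(a-a')\xi\|\geq\|(a-\lambda)\xi\|\quad\text{for all }\xi,
\end{equation}
where a prime denotes conjugation by $u$. The ranges of $q$ and $q'$ contain a common unit vector $\kappa$. Testing \eqref{contra} on $\kappa$ gives $\lambda=t\nu$ with $|\nu|\leq3\|B\|$. Pass to a subsequence along which $u,\nu,\kappa$ converge, and keep the same letters for the limits. In the limit $\|(p-p')\xi\|\geq\|p\xi\|$, so $pp'=0$ and $1=p+p'+\kappa\kappa^*$.

Before the limit, $a-a'=(a-\lambda)-t(B'-\nu)$ on the range of $q'$. Square \eqref{contra} there, divide by $t$ and pass to the limit. This gives
$$\re\langle p\xi,(B'-\nu)\xi\rangle\leq0\quad\text{on the range of }q'=p+\kappa\kappa^*.$$
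Hence $pB'\kappa=0$. So $\kappa$ is an eigenvector of $B'$, and $B'\kappa=0$. Also $\re B'\leq\re\nu$ on a hyperplane in the range of $q'$, so $\re\nu>\frac15$.

Finally, let $y$ be the limit vector $p'B\kappa$. Test \eqref{contra} on $\kappa+ty$, divide by $t$ and pass to the limit. We obtain $|\langle B\kappa,\kappa\rangle|\geq\|(B-\nu)\kappa\|$, contrary to $\Delta(B)>0$. So $a=p+tB$ is as required for all small $t>0$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofs}

We begin with two lemmas common to both cases.

\begin{lemma}\label{swap}
If $b\in LS(\M)$ and $\mathbf l(b)\preceq\one-\mathbf l(b)$, then $|[b,u]|^2=|b|^2+u|b|^2u$ for some $u=u^*\in U(\M)$.
\end{lemma}

\begin{proof}
Choose $v$ with $v^*v=\mathbf l(b)$ and $vv^*\leq\one-\mathbf l(b)$, and put $u=v+v^*+\one-v^*v-vv^*$. Then $b$ and $ubu$ have orthogonal left supports.
\end{proof}

A \emph{size function} is a map $m$ from the projections of $\M$ to $C(\Omega,[0,1])$ such that $p\preceq q$ implies $m(p)\leq m(q)$, and $m(zp)=zm(p)$ for central projections $z$.

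\begin{lemma}\label{select}
Let $m$ be a size function, $x\in LS(\M)$ and $\kappa,R>0$. Put $q(c,t)=e^{|x-c|}[0,t]$. Suppose that for all $\omega\in\Omega$ and $t>0$ there is $c\in Z(\M)$ with $\|c\|\leq R$ and $m(q(c,t))(\omega)\geq\kappa$. Then there is $c\in Z(\M)$ such that $m(q(c,t))\geq\kappa$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $c,c'\in Z(\M)$ and $t'>t+|c(\omega)-c'(\omega)|$. For a small clopen neighborhood $z$ of $\omega$ we have $\|(x-c')zq(c,t)\|\leq t'$. Thus $zq(c,t)\wedge(\one-q(c',t'))=0$, so $zq(c,t)\preceq q(c',t')$ and
\begin{equation}\label{mono}
m(q(c,t))(\omega)\leq m(q(c',t'))(\omega).
\end{equation}
Consider the set
$$X=\{(\omega,\lambda):\ |\lambda|\leq R,\ m(q(\lambda,t))(\omega)\geq\kappa\text{ for all }t>0\}.$$
It is closed, by \eqref{mono} and continuity in $\omega$. It projects onto $\Omega$: given $\omega$, choose $c_n$ for $t=1/n$ and let $\lambda$ be a cluster point of $c_n(\omega)$. By (A) there is $c\in C(\Omega)$ whose graph lies in $X$. By \eqref{mono}, this $c$ is as required.
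\end{proof}

\subsection{Properly infinite algebras}

In this subsection $\M$ is properly infinite. For a projection $p$, let $\z(p)$ be the largest central projection $z$ with $zp\sim z$. This is a size function which vanishes on finite projections, and
\begin{equation}\label{join}
\z(p\vee q)=\z(p)\vee\z(q).
\end{equation}
Indeed, since $p\vee q-p\preceq q$, we may assume $pq=0$. By the comparison theorem and symmetry, it is enough to consider the case $p+q\sim\one$, $q\preceq p$. Then $p$ is properly infinite, so $p\sim p+q$.

The first lemma finds a point of a central essential spectrum of $a$.

\begin{lemma}\label{center}
There is $c_0\in Z(LS(\M))$ such that $e^{|(a-c_0)^*|}[0,t]\sim\one$ for all $t>0$.
\end{lemma}

\begin{proof}
By gluing we may assume that $a\in S(\M)$. Choose a projection $f$ with $\one-f$ finite and $x_0=a^*f\in\M$. Fix $\omega\in\Omega$. By \eqref{join}, the set $\{y\in\M:\z(\mathbf r(y))(\omega)=0\}$ is a proper two-sided ideal. Let $J$ be its closure, and let $\lambda$ be a boundary point of the spectrum of $x_0+J$ in $\M/J$. Then $|\lambda|\leq\|x_0\|$, and $x_0-\lambda$ is not left invertible modulo $J$.

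It follows that, for $t>0$, the projection $g=e^{|x_0-\lambda|}[0,t]$ is not in $J$, so $\z(g)(\omega)=1$. Since $g-g\wedge f$ is finite, $\z(g\wedge f)(\omega)=1$. Also $\|(a^*-\lambda)(g\wedge f)\|\leq t$, so $g\wedge f\preceq e^{|a^*-\lambda|}[0,t]$. Now Lemma \ref{select}, applied to $x=a^*$, $m=\z$ and $\kappa=1$, gives an element $c$, and we put $c_0=c^*$.
\end{proof}

\begin{lemma}\label{hotel}
Let $0\leq h\in LS(\M)$ have support $e$, and suppose that $e^h(0,t]\sim\one$ for all $t>0$. Put $\hat h=\operatorname{diag}(h,h)$ and $\iota=\binom e0$. For all $\gamma\in(0,1)$ and $\delta>0$ there are columns $V,K_\gamma,K_1$ with two entries in $e\M e$ such that $V^*V=e$, $VV^*=\operatorname{diag}(e,e)$ and
$$Vh^\beta=\hat h^\beta(\iota+K_\beta),\qquad\|K_\beta\|\leq\delta\qquad(\beta=\gamma,1).$$
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $\theta^\gamma\leq\frac13$. For $j\in\mathbb Z$ put $P_j=e^h(\theta^{j+1},\theta^j]$ and $F_j=\sum_{i\geq j}P_i$. Call a projection $f\leq e$ \emph{graded} if it commutes with every $P_j$. Call it \emph{thick} if it is graded and $fF_j\sim\one$ for all $j$. By assumption, $e$ is thick.

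\emph{Step 1. A thick projection $f$ is the sum of two thick projections.}
For $j\geq0$ write $fP_j=A_j+A_j'+R_j$, where $A_j\sim A_j'$ and $R_j$ is abelian or zero. Let $z_j$ be the central support of $R_j$. For $m\geq1$ let $y_{j,m}$ be the central projection on which $z_j=1$ and $z_0+\dots+z_j=m$, and put $R^{(m)}=\sum_jy_{j,m}R_j$.

The projections $R^{(m)}$ are graded and abelian, their sum is $R=\sum_jR_j$, and $R^{(m)}\leq F_{m-1}$. Their central supports decrease, so $R^{(m+1)}\preceq R^{(m)}$. Fix $n\geq0$. By \eqref{join}, the sum of the $R^{(m)}$ over odd $m>n$ and the sum over even $m>n$ both have size $\z(R)$. Also $\z(\sum_{j\geq n}A_j)\vee\z(R)=\one$, because $f$ is thick. Hence $f'=\sum_jA_j+\sum_{m\text{ odd}}R^{(m)}$ and $f-f'$ are thick.

\emph{Step 2. If $f$ is graded and $f\sim\one$, then every projection $g$ is equivalent to a graded subprojection of $f$.}
Take a maximal family of nonzero partial isometries with orthogonal initial projections under $g$ and orthogonal final projections, each of the latter lying under some $fP_i$. Let $g_0\leq g$ and $f_0\leq f$ be the remaining parts, so that $g-g_0\sim f-f_0$. The projection $f_0$ is graded. If $z$ is the central support of $g_0$, then $zf_0=0$ by maximality. Thus $zf\preceq zg\preceq z\sim zf$, and so $g\sim f-f_0$.

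\emph{Step 3. A shift.}
By Step 1 there are pairwise orthogonal thick projections $f_{k,j}$, $k\geq1$, $j\in\mathbb Z$. Put $L_0=e$. Given a graded $L_{k-1}$, use Step 2 to map each $L_{k-1}P_j$ onto a graded subprojection of $f_{k,j}F_{j+1}$. Summing over $j$ gives a partial isometry $v_k$ such that $v_k^*v_k=L_{k-1}$, the projection $L_k=v_kv_k^*\leq\sum_jf_{k,j}$ is graded, and $v_kP_j=F_{j+1}v_kP_j$.

Put $L=\sum_{k\geq1}L_k$, $v=v_1$ and $s=\sum_{k\geq2}v_k$. Then $s^*s=L$ and $ss^*=L-L_1$. Therefore the column $U$ with entries $U_1=e-L+s^*$ and $U_2=v^*$ satisfies $U^*U=e$ and $UU^*=\operatorname{diag}(e,e)$.

\emph{Step 4. A M\"obius transform.}
We now work in $e\M e$. For $0<r<1$ let $V$ have the entries
$$V_1=(re+U_1)(e+rU_1)^{-1},\qquad V_2=\sqrt{1-r^2}\,U_2(e+rU_1)^{-1}.$$
The identity $|re+U_1|^2+(1-r^2)(e-|U_1|^2)=|e+rU_1|^2$ gives $V^*V=e$. Up to invertible factors on both sides, $V$ equals $U+r\iota=U(e+rU^*\iota)$, which is invertible. So $VV^*=\operatorname{diag}(e,e)$. Since $L$ commutes with $s$ and $v^*=v^*L$,
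$$V_1-e=(1-r)(s^*-L)(e+rs^*)^{-1},\qquad V_2=\sqrt{1-r^2}\,v^*(e+rs^*)^{-1}.$$

Put $d=\sum_j\theta^jP_j$, and let $x$ be $s^*$ or $v^*$. Then $P_ixP_j=0$ unless $i<j$. Comparing blocks, we find that for $\beta\geq\gamma$
$$xd^\beta=d^\beta x^{(\beta)},\quad\text{where}\quad x^{(\beta)}=\sum_{m\geq1}\theta^{m\beta}\sum_jP_{j-m}xP_j,\qquad\|x^{(\beta)}\|\leq\tfrac12.$$
Also $L$ commutes with $d$. Consequently $(V_1-e)d^\beta=d^\beta Y_1$ and $V_2d^\beta=d^\beta Y_2$, with $\|Y_1\|\leq3(1-r)$ and $\|Y_2\|\leq\sqrt{1-r^2}$. Since $h$ commutes with $d$ and $\theta d\leq h\leq d$, replacing $d$ by $h$ multiplies these bounds by at most $\theta^{-\beta}$. It remains to take $r$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $c_0$ from Lemma \ref{center}. Put $b=a-c_0$, $h=|b^*|$ and $e=\mathbf l(b)$, and write $b=hw$ in polar form. On the central projection $\z(\one-e)$, the assertion follows from Lemma \ref{swap} and the L\"owner--Heinz inequality. So we may assume that $\z(\one-e)=0$. Then $e^h(0,t]\sim\one$ for all $t>0$, by \eqref{join}.

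Let $0<\gamma<1$ and $0<\delta\leq\frac15$, and take $V$ from Lemma \ref{hotel}. Put
$$\Sigma=\begin{pmatrix}0&e\\e&0\end{pmatrix},\qquad u=V^*\Sigma V+\one-e,\qquad T=b-ubu,\qquad X=VT.$$
Then $u$ is a self-adjoint unitary, $Vu=\Sigma V$, and $|X|=|T|=|[a,u]|$. For $\beta\in\{\gamma,1\}$, with $h^0=e$, we have
\begin{equation}\label{factor}
X=Vhw-\Sigma Vhwu=\hat h^\beta G_\beta B_\beta,\qquad B_\beta=\begin{pmatrix}h^{1-\beta}w\\-h^{1-\beta}wu\end{pmatrix}.
\end{equation}
Here $G_\beta$ is the matrix with columns $\iota+K_\beta$ and $\Sigma(\iota+K_\beta)$. It lies within $2\delta$ of the identity of $M_2(e\M e)$.

Taking $\beta=1$ gives $XX^*\leq4\hat h^2$, since $\|G_1B_1\|\leq\sqrt2(1+2\delta)\leq2$. By the L\"owner--Heinz inequality and Douglas' lemma, $|X^*|^\gamma=\hat h^\gamma Y$ for some $Y\in M_2(e\M e)$ with $\|Y\|\leq2^\gamma$. If $X=W|X|$ is the polar decomposition, then
$$X=|X^*|^\gamma W|X|^{1-\gamma}=\hat h^\gamma YW|T|^{1-\gamma}.$$
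Compare this with \eqref{factor} for $\beta=\gamma$, and cancel $\hat h^\gamma$, whose support is $\operatorname{diag}(e,e)$. We obtain $B_\gamma=G_\gamma^{-1}YW|T|^{1-\gamma}$, and hence
$$|b|^{2-2\gamma}+u|b|^{2-2\gamma}u=B_\gamma^*B_\gamma\leq4^\gamma(1-2\delta)^{-2}|T|^{2-2\gamma}.$$
Choose $\gamma$ and $\delta$ so small that $2-2\gamma\geq\alpha$ and $4^{-\gamma}(1-2\delta)^2\geq1-\varepsilon$. One more application of the L\"owner--Heinz inequality completes the proof.
\end{proof}

\subsection{Finite algebras}

We start with a lemma on operator matrices. For $E=(E_{ij})\in M_2(B(H))$ and $\xi,\zeta\in H$, let $E_{\xi,\zeta}$ be the scalar matrix $(\langle E_{ij}\xi,\zeta\rangle)$. Call $E$ \emph{$\eta$-admissible} if
$$|\det(1-zE_{\xi,\xi})|\leq\exp(2\eta)\quad\text{whenever }\|\xi\|=1\text{ and }|1-z|=1.$$

\begin{lemma}\label{polar}
Let $\sqrt2<K<2$. There is $\eta>0$ such that every $\eta$-admissible $E$, on any Hilbert space, has the following properties.
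\begin{enumerate}[(a)]
\item For unit vectors $\xi,\zeta$, the eigenvalues of $E_{\xi,\zeta}$ have modulus at most $K$.
\item $\|E_{11}-\lambda E_{21}\|\leq K$ for some $\lambda\in\mathbb C$.
\item If $\|E_{11}\|\leq2$, then $\|E_{12}\|\|E_{21}\|\leq256$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\dim H\leq2$. The functions $P(\xi,\zeta)=\tr E_{\xi,\zeta}$ and $Q(\xi,\zeta)=\det E_{\xi,\zeta}$ are polynomials in $(\xi,\bar\zeta)$, homogeneous of bidegrees $(1,1)$ and $(2,2)$. Such polynomials are determined by their values for $\xi=\zeta$. Hence the pairs $(P,Q)$ of such polynomials satisfying
$$|1-zP(\xi,\xi)+z^2Q(\xi,\xi)|\leq\exp(2\eta)\qquad(\|\xi\|=|1-z|=1)$$
form compact sets, which decrease as $\eta\downarrow0$ to the set for $\eta=0$. It therefore suffices to show that, for $\eta=0$, the roots $\lambda_1,\lambda_2$ of $\lambda^2-P(\xi,\zeta)\lambda+Q(\xi,\zeta)$ have modulus at most $\sqrt2$.

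Put $D=P^2-4Q$. For a unit vector $x$ let $r=P(x,x)-1$ and $D_0=D(x,x)$. With $z=1-\exp(2i\phi)$ and $t=\cot\phi$, the hypothesis reads
$$|(t+ir)^2+D_0|\leq1+t^2,\qquad t\in\mathbb R.$$
Letting $t\to\pm\infty$ shows that $r$ is real. If $r=0$, then $t=0$ gives $|D_0|\leq1$. If $r\neq0$, put $w=(t+ir)^2$. Since $|w|=t^2+r^2$, we get $r^2+\re(D_0\bar w/|w|)\leq1$, and the numbers $w/|w|$ are dense in the unit circle. In both cases $|D_0|\leq1-r^2$. By homogeneity, for every $x\in H$,
\begin{equation}\label{disc}
|D(x,x)|\leq P(x,x)\big(2\|x\|^2-P(x,x)\big),
\end{equation}
and both factors on the right are nonnegative.

Now take $x=\xi+\exp(i\phi)\zeta$. By the Fej\'er--Riesz theorem, $P(x,x)=|\mu+\nu\exp(i\phi)|^2$ with $|\mu|\geq|\nu|$. Then $|P(\xi,\zeta)|=|\mu\nu|$, and the geometric mean of $P(x,x)$ over $\phi$ is $|\mu|^2$. The arithmetic mean of the second factor in \eqref{disc} is $4-|\mu|^2-|\nu|^2$. The trigonometric polynomial $D(x,x)$ has degree at most $2$, and $D(\xi,\zeta)$ is its coefficient at $\exp(-2i\phi)$. By Jensen's formula, $|D(\xi,\zeta)|$ is at most the geometric mean of $|D(x,x)|$. So \eqref{disc} gives
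$$2(|\lambda_1|^2+|\lambda_2|^2)=|D(\xi,\zeta)|+|P(\xi,\zeta)|^2\leq|\mu|^2(4-|\mu|^2)\leq4.$$

(b) Choose $\lambda$ minimizing the norm of $A=E_{11}-\lambda E_{21}$. We may assume $A\neq0$. Take $\xi_n$ from (D) with $B=E_{21}$, and put $\zeta_n=A\xi_n/\|A\xi_n\|$. The matrices $E_{\xi_n,\zeta_n}$ are bounded. Their $(2,1)$ entries tend to $0$ and their $(1,1)$ entries tend to $\|A\|$. By (a), $\|A\|\leq K$.

(c) By (a), $\|E_{11}+E_{22}\|\leq4$, so $\|E_{22}\|\leq6$. Also $|\det E_{\xi,\zeta}|\leq4$ for unit vectors. Therefore
$$|\langle E_{12}\xi,\zeta\rangle\langle E_{21}\xi,\zeta\rangle|\leq16\|\xi\|^2\|\zeta\|^2.$$
Substitute $\xi=\xi_1+s\xi_2$ and $\zeta=\zeta_1+\bar t\zeta_2$, with unit vectors $\xi_i,\zeta_i$, and take geometric means over $|s|=|t|=1$. Apply Jensen's formula to the constant term of the first factor and to the coefficient of $st$ in the second. This gives $|\langle E_{12}\xi_1,\zeta_1\rangle\langle E_{21}\xi_2,\zeta_2\rangle|\leq256$.
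\end{proof}

From now on $\M$ is finite. By gluing, we assume that it has a faithful normal tracial state $\tau$. Recall that $LS(\M)=S(\M)$, and that injective elements of this algebra are invertible in it. We write $\T$ for the center-valued trace, which is a size function.

Let $a_1,a_2\in S(\M)$ and $u\in U(\M)$, and put $a_2'=u^*a_2u$. If $a_1-a_2'$ has an inverse $S\in S(\M)$, define
$$E(u)=\begin{pmatrix}a_1\\\one\end{pmatrix}S\begin{pmatrix}\one&-a_2'\end{pmatrix}=\begin{pmatrix}a_1S&-a_1Sa_2'\\S&-Sa_2'\end{pmatrix}.$$

\begin{lemma}\label{volume}
Let $\sqrt2<K<2$, and suppose that $E(u_0)$ is defined and bounded for some $u_0\in U(\M)$. Then there are $u\in U(\M)$ and $c\in Z(S(\M))$ with the following properties, where $b_1=a_1-c$ and $b_2=u^*a_2u-c$.
\begin{enumerate}[(a)]
\item The inverse $S=(b_1-b_2)^{-1}$ exists, and $\|b_1S\|\leq K$.
\item For each $\delta>0$ there is a central projection $z$ with $\|zS\|\leq256/\delta$ and $\|(\one-z)b_1Sb_2\|\leq\delta$.
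\end{enumerate}
\end{lemma}

\begin{proof}
Fix $K_0\in(\sqrt2,K)$, and let $\eta$ be given by Lemma \ref{polar} for $K_0$.

\emph{Step 1. The choice of $u$.}
Put $k=(\one+|a_1|^2)^{-1/2}$ and $k'=(\one+|a_2^*|^2)^{-1/2}$. For $u\in U(\M)$ put
$$J=\begin{pmatrix}a_1k\\k\end{pmatrix},\qquad J_u=\begin{pmatrix}k'u&-k'a_2u\end{pmatrix},\qquad\Theta(u)=J_uJ=k'(ua_1-a_2u)k.$$
Here $J$ is an isometry and $J_u$ is a coisometry, so $\|\Theta(u)\|\leq1$. Moreover, $E(u)$ is defined exactly when $\Theta(u)$ is injective, and then $E(u)=J\Theta(u)^{-1}J_u$. The function
$$\Psi(u)=\ell(\Theta(u))=\inf_{t>0}\tfrac12\tau\big(\log(|\Theta(u)|^2+t)\big)\leq0$$
is upper semicontinuous on the complete metric space $(U(\M),\|\cdot\|_1)$. Since $\Theta(u_0)^{-1}$ is bounded, $\Psi(u_0)>-\infty$. By (F) there is $u$ such that $\Psi(u)>-\infty$ and
\begin{equation}\label{eke}
\Psi(v)\leq\Psi(u)+\eta\|u-v\|_1,\qquad v\in U(\M).
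\end{equation}
In particular $S$ and $E=E(u)$ are defined, although possibly unbounded. Choose projections $f_n\uparrow\one$ such that all $E_{ij}f_n$ are bounded.

\emph{Step 2. For all $n$ and $\omega$, the matrix $(\pi_\omega(f_nE_{ij}f_n))$, acting on the range of $\pi_\omega(f_n)$, is $\eta$-admissible.}
Let $e\leq f_n$ be a nonzero projection and let $|1-z|=1$, $z\in\mathbb C$. Then $v=u(\one-ze)$ is unitary, $\|u-v\|_1\leq2\tau(e)$, and
$$\Theta(v)=\Theta(u)(\one-zXY),\qquad X=k^{-1}S\begin{pmatrix}e&-a_2'e\end{pmatrix},\qquad Y=\begin{pmatrix}ea_1k\\ek\end{pmatrix}.$$
The column $Y$ is bounded. So is the row $X$, because $JX=(E_{ij}e)$. Also $YX=(eE_{ij}e)$. By (E) and \eqref{eke},
\begin{equation}\label{local}
\ell\big(\one-z(eE_{ij}e)\big)\leq2\eta\tau(e)
\end{equation}
whenever the matrix on the left has a bounded inverse.

A unit vector in the range of $\pi_\omega(f_n)$ defines a pure state $\varphi$ of $f_n\M f_n$. Put $\Lambda=(\varphi(f_nE_{ij}f_n))$. We may assume that $\det(1-z\Lambda)\neq0$. By (C), we can choose $e$ so that $(eE_{ij}e)$ is arbitrarily close in norm to $\Lambda\otimes e$. The left side of \eqref{local}, divided by $\tau(e)$, is then arbitrarily close to $\log|\det(1-z\Lambda)|$. This proves the claim.

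\emph{Step 3. The choice of $c$.}
For each $n$ and $\omega$, Lemma \ref{polar}(b) gives a scalar $\lambda$ with $\|\pi_\omega(f_n(E_{11}-\lambda S)f_n)\|\leq K_0$. By (B), the bound $K$ holds with the same $\lambda$ on a clopen neighborhood of $\omega$. Compactness of $\Omega$ gives $c_n\in Z(\M)$ with
$$\|f_n(E_{11}-c_nS)f_n\|\leq K.$$
Since $S$ is invertible, there is a central partition of $\one$ on each piece of which $\|\pi_\omega(f_mSf_m)\|$ is bounded away from zero for some $m$. Restrict to one such piece. There the sequence $(c_n)_{n\geq m}$ is bounded, and we let $c$ be a weak$^*$ cluster point. Then $\|f_n(E_{11}-cS)f_n\|\leq K$ for every $n$. Letting $n\to\infty$ gives $\|b_1S\|\leq K$, which is (a).

Replacing $a_i$ by $a_i-c$ conjugates $E$ by $\left(\begin{smallmatrix}\one&-c\\0&\one\end{smallmatrix}\right)$. This preserves the conclusion of Step 2, because $\pi_\omega(c)$ is a scalar. So Lemma \ref{polar}(c) gives
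$$\|\pi_\omega(f_nb_1Sb_2f_n)\|\,\|\pi_\omega(f_nSf_n)\|\leq256$$
for all $n$ and $\omega$. Both factors are continuous in $\omega$ and increasing in $n$. Let $z_n$ be the closure of the set where the first factor exceeds $\delta$. Then $z=\bigvee_nz_n$ satisfies (b). Gluing over the pieces finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\sqrt2<K<K'<2$. By Douglas' lemma, it suffices to find $c$ and $u$ such that
\begin{equation}\label{goal}
a-c=A(a-u^*au),\qquad\|A\|\leq K'.
\end{equation}
By gluing, we may assume that $\T(e^{|a|}(R,\infty))\leq\frac14$ for some scalar $R$. Let $0<\delta\leq1$. Choose $0<N\leq\delta$ so small that $\sigma=256N/\delta$ satisfies $\sigma<1$ and $(K+\sigma)/(1-\sigma)\leq K'$.

We first check the hypothesis of Lemma \ref{volume} for a small perturbation of $a$. Put $x=ae^{|a|}(R,\infty)$ and $g=\mathbf l(x)\vee\mathbf r(x)$. Since $\T(g)\leq\frac12$, there is a self-adjoint unitary $u_0$ such that $g'=u_0gu_0$ is orthogonal to $g$. Put $x'=u_0xu_0$. Write $a-u_0au_0=w|a-u_0au_0|$ with $w$ unitary, and let
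$$d=Nw,\qquad a_1=a+d,\qquad a_2=a.$$
Then $a_1-u_0a_2u_0$ has a bounded inverse $S_0$, and it equals $x-x'+y$ with $y$ bounded. Therefore
$$xS_0=g-gyS_0,\qquad S_0x'=-g'+S_0yg',\qquad xS_0x'=-gy(S_0x')$$
are all bounded. Hence $E(u_0)$ is bounded.

Take $u,c,S,b_1,b_2,z$ from Lemma \ref{volume}. On $z$ we have $\|dS\|\leq\sigma$, and
$$a-u^*au=(\one-dS)S^{-1},\qquad a-c=(b_1S-dS)S^{-1}.$$
Thus \eqref{goal} holds on $z$.

Now work on $\one-z$, where $\|b_1Sb_2\|\leq\delta$. Put $p_i=e^{|b_i^*|}(3\delta,\infty)$ and $p=p_1\wedge p_2$. Then $p=b_ix_i$ with $\|x_i\|\leq1/(3\delta)$. Since $S^{-1}=b_1-b_2$, we have $b_1Sb_2=b_2Sb_1$, and so
$$b_1Sb_2(x_2-x_1)=b_1Sp-b_2Sp=p.$$
Hence $\|p\|\leq\frac23$, that is, $p=0$. It follows that $\T(p_1)+\T(p_2)\leq1$. As $\|d\|\leq\delta$, each of the projections $\one-p_i\sim e^{|b_i|}[0,3\delta]$ is subequivalent to $q=e^{|a-c|}[0,4\delta]$. Therefore $\T(q)\geq\frac12$. The projection $q\wedge e^{|a|}[0,R]$ then has center-valued trace at least $\frac14$, which forces $\|c\|\leq R+4$ on $\one-z$.

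Apply this construction with $\delta=1/n$, and call the resulting central projections $z_n$. On $\bigvee_nz_n$ we obtain \eqref{goal} by gluing. On the complement, Lemma \ref{select} applies with $x=a$, $m=\T$ and $\kappa=\frac12$. It gives $c$ with $\T(e^{|a-c|}[0,t])\geq\frac12$ for all $t>0$. Letting $t\downarrow0$, we get $\T(\mathbf l(a-c))=\T(\mathbf r(a-c))\leq\frac12$. Lemma \ref{swap} now gives \eqref{goal} on the complement as well, with $\|A\|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Split $\M$ into its finite and properly infinite parts. On the finite part take $K'=\frac32$ in \eqref{goal}. Then $u^*(a-c)u=(A-\one)(a-u^*au)$, so the L\"owner--Heinz inequality gives
$$|a-c|\leq\tfrac32|[a,u]|,\qquad u^*|a-c|u\leq\tfrac52|[a,u]|.$$
On the properly infinite part, (i) gives the first of these inequalities with $c=c_0$ and $u=u^*$. There $u$ commutes with $|[a,u]|$, so the second holds too. Adding the two inequalities completes the proof.
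\end{proof}

\end{document}
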